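\documentclass[10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\CatC}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Exa}[Theorem]{Example}
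\numberwithin{equation}{section}

\begin{document}
\title[Duality for partial locally compact quantum groups]{Tannaka--Kre\u{\i}n--Woronowicz duality for partial locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partial compact quantum groups of De Commer and Timmermann are dual to partial fusion C$^*$-categories of bigraded Hilbert spaces. We remove compactness from this duality. We define rigidity for W$^*$-tensor categories which need not have a unit or any irreducible object, and prove that rigid categories with a fibre functor correspond bijectively to partial locally compact quantum groups. The Haar weights are constructed, not assumed. For a one-point object set, this characterises the representation categories of the locally compact quantum groups of Kustermans and Vaes. The compact duality is exactly the case where the category has a unit.
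\end{abstract}

\maketitle

\section*{Introduction}

Woronowicz's form of Tannaka--Kre\u{\i}n duality \cite{Wor} identifies compact quantum groups with rigid C$^*$-tensor categories of finite-dimensional Hilbert spaces. Hayashi \cite{Hay} reached all fusion categories by working with spaces bigraded over a finite set. De Commer and Timmermann \cite{DCT} allowed an arbitrary set $I$. Their main theorem matches \emph{$I$-partial compact quantum groups} with \emph{partial fusion C$^*$-categories} realised on $I$-bigraded Hilbert spaces with finite-dimensional rows and columns.

There are related reconstruction theorems for Hopf algebroids \cite{Hai} and for algebraic quantum groups acting on discrete quantum spaces \cite{Rol}. These too start from objects with duals in the usual sense, and so do not apply to the category generated by the regular representation of a general locally compact quantum group \cite{KV}. For such categories, the closest results known to us are the following. Pinzari and Roberts \cite{PR} obtain multiplicative unitaries, though not Haar weights, from a tensor category with a regular object. De Commer's theorem on comonoidal W$^*$-Morita equivalence \cite{DC1,DC2} implies that the existence of Haar weights is independent of the choice of a Hilbert space valued fibre functor. It does not say which categories occur.

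In this article we determine these categories. The first difficulty is that there may be no unit object, so that the conjugate equations cannot be written down. We replace them by the identity
\[(g^*\ot 1)(1\ot f)=(1\ot \bar f^*)(\bar g\ot 1),\]
which they would imply for morphisms $f,g$ and their Frobenius transposes $\bar f,\bar g$. We call a W$^*$-tensor category \emph{rigid} if this identity has enough solutions and the tensor product satisfies a non-degeneracy condition, automatic in the presence of a unit. The definition involves only bounded morphisms.

Our main result, Theorem \ref{TheoMain}, states that for every set $I$, \emph{$I$-partial locally compact quantum groups correspond bijectively to rigid W$^*$-tensor categories with a fibre functor into $I$-bigraded Hilbert spaces}. Compared with \cite{DCT}, we assume no semisimplicity, no unit and no finite-dimensionality. Most of the work goes into the Haar weights, which can no longer be read off from the unit object. We construct unbounded versions of the left and right inverses of Longo and Roberts \cite{LR}, and extract the weights from the Connes cocycle between them. Operator valued weights were used to produce Haar weights in other settings in \cite{EN,DC1}.

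As applications, we obtain a description of locally compact quantum groups which mentions no weight, antipode or multiplicative unitary, and we extend the independence of the fibre functor to arbitrary object sets. As in \cite{DCT}, the object set is discrete throughout; more general base algebras are not treated.

The paper is organised as follows. The \emph{first section} introduces partial locally compact quantum groups, and the \emph{second section} rigid W$^*$-tensor categories. In the \emph{third section} we show that invariant weights make the representation category rigid, adapting techniques of Kustermans--Vaes and Van Daele \cite{KV,VD}. In the \emph{fourth section} we prove the converse and deduce the duality. The \emph{fifth section} treats the compact case and Morita equivalence, and shows that neither half of the definition of rigidity can be omitted.

\emph{Note}: inner products are linear in the second variable, $\omega_{\xi,\eta}=\la\xi,\,\cdot\,\eta\ra$ and $\omega_\xi=\omega_{\xi,\xi}$. The flip is $\Sigma$, and `nsf' means normal, semifinite and faithful. For an operator $f\colon U\to X\ot Y$ and vectors $\xi\in X$, $y\in Y$, we write
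\[f_y=(1\ot y^*)f\colon U\to X,\qquad {}_\xi f=(\xi^*\ot 1)f\colon U\to Y.\]

\section{Partial locally compact quantum groups}

\subsection{Partial von Neumann bialgebras}

Let $I$ be a non-empty set.

\begin{Def}
An \emph{$I$-partial von Neumann bialgebra} is a von Neumann algebra $M$ with two commuting families $(\lambda_k)_{k\in I}$, $(\rho_k)_{k\in I}$ of non-zero projections, each with sum $1$, and a coassociative normal $*$-homomorphism $\Delta\colon M\to M\bar\ot M$ such that
\[\Delta(\lambda_k\rho_m)=\sum_l\lambda_k\rho_l\ot\lambda_l\rho_m.\]
\end{Def}

We put $E=\Delta(1)=\sum_l\rho_l\ot\lambda_l$, and write $M_\lambda$ and $M_\rho$ for the copies of $\ell^\infty(I)$ generated by the two families. Flipping $\Delta$ and exchanging $\lambda$ with $\rho$ gives another partial von Neumann bialgebra. We refer to this as \emph{mirror symmetry}.

\begin{Def}
Let $\varphi,\psi$ be nsf weights on $M$ whose modular groups fix all $\lambda_k$ and $\rho_k$. We call $\varphi$ \emph{left invariant}, resp.\ $\psi$ \emph{right invariant}, if
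\[\varphi((\omega\ot\id)\Delta(x))=\sum_k\omega(\lambda_k)\varphi(\lambda_kx\lambda_k),\qquad
\psi((\id\ot\omega)\Delta(x))=\sum_k\omega(\rho_k)\psi(\rho_kx\rho_k)\]
for all $\omega\in M_*^+$ and all $x\in M^+$ of finite weight. An \emph{$I$-partial locally compact quantum group} is an $I$-partial von Neumann bialgebra which admits a left and a right invariant weight.
\end{Def}

For $|I|=1$ this is the definition of \cite{KV}. In general it is the setting of \cite{Les} with base $\ell^\infty(I)$, except that we do not ask the two modular groups to commute. We think of $M$ as a group von Neumann algebra, so the function algebras of \cite{DCT} will appear inside $M_*$.

Let $\Rep(M)$ be the category of normal unital representations of $M$. Each object $Y$ is bigraded by the subspaces $\lambda_k\rho_lY$. The tensor product of $Y$ and $Z$ is
\[YZ:=E(Y\ot Z),\]
on which $M$ acts through $\Delta$. Operators on $YZ$ are extended by zero to $Y\ot Z$. If $X$ is faithful, then $b\mapsto 1_X\ot b$ and $b\mapsto b\ot1_X$ are injective on morphisms.

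\subsection{Tools from modular theory}

Let $\theta,\theta'$ be nsf weights on $\End(Y),\End(Y')$. We write $\sigma^{\theta',\theta}_t$ for the restriction to $\Mor(Y,Y')$ of the modular group of $\theta\oplus\theta'$. These maps respect composition of morphisms. For any weight $\chi$ with GNS map $\Lambda_\chi$ on $\n_\chi$, a vector $\xi$ in a representation is \emph{$\chi$-bounded} if $R^\chi(\xi)\colon\Lambda_\chi(x)\mapsto x\xi$ is bounded. Such vectors are dense when $\chi$ is nsf. We use \cite{Tak} as a general reference, and recall three groups of facts.

\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T1} (\cite{Haa}) Let $T$ be an nsf operator valued weight from $P$ to $Q\subseteq P$, and $\theta$ an nsf weight on $Q$. Then $\theta T$ is nsf, its modular group $\sigma$ extends $\sigma^\theta$, and $T\sigma_t=\sigma^\theta_tT$. If $a\in Q'\cap P$ is entire for $\sigma$, then
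\[T(aza^*)\le\|\sigma_{-i/2}(a)\|^2\,T(z),\qquad T(az)=T(z\sigma_{-i}(a))\]
for all $z\geq0$ with $T(z)$ bounded. (Apply the corresponding facts for $\theta T$ to $c^*zc$ with $c\in\n_\theta$.)

\item\label{T2} (\cite{Con}) Let $Y\in\Rep(M)$ be faithful and $\theta$ an nsf weight on $\End(Y)$. For $\theta$-bounded $\xi$, put $\Theta^\theta(\xi)=R^\theta(\xi)R^\theta(\xi)^*\in M$. Every element of $M^+$ is a sum of such operators. The map $\varphi\mapsto h=d\theta/d\varphi$ is a bijection from the nsf weights on $M$ to the positive non-singular operators with $\Ad h^{it}=\sigma_t^\theta$ on $\End(Y)$. One has $\sigma_t^\varphi=\Ad h^{-it}$ and $\varphi(\Theta^\theta(\xi))=\|h^{-1/2}\xi\|^2\in[0,\infty]$. Applying the definition of $\Theta^\theta$ in $Y\oplus U$ gives, for $u$ in any representation $U$,
\begin{equation}\label{EqSup}
\la u,\Theta^\theta(\xi)u\ra=\sup\{|\la u,a\xi\ra|^2: a\in\Mor(Y,U),\ \theta(a^*a)\le1\}.
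\end{equation}
A vector $\xi$ is $\theta$-bounded as soon as the right hand side is a bounded form on $Y$.

\item\label{T3} Let $\tau$ be a continuous one-parameter automorphism group of a von Neumann algebra. An element $a$ of compact Arveson spectrum is entire, satisfies $\|\tau_{-iz}(a)\|\le Ce^{c|\mathrm{Re}\,z|}$, and each $\tau_z(a)$ has the form $\int\phi(t)\tau_t(a)dt$ with $\phi\in L^1(\R)$. By Carlson's theorem, an entire function with such a bound is zero if it vanishes on $\N$.
\end{enumerate}

\section{Rigid W$^*$-tensor categories}

\subsection{Conjugates without a unit}

By a \emph{W$^*$-tensor category} we mean a W$^*$-category $\CatC$ \cite{GLR} with subobjects, arbitrary direct sums and a generator, equipped with a separately normal bilinear $*$-functor $\ot$ and coherent unitary associativity constraints, which we suppress. A \emph{generator} is an object $G$ such that every object embeds in a multiple of $G$. No unit object is assumed. A family of morphisms with common target is \emph{total} if their range projections have supremum $1$.

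\begin{Def}
We call $\CatC$ \emph{non-degenerate} if the following holds for each object $Z$. Every natural family $q_Y\in\End(Y\ot Z)$ with $q_{Y'\ot Y}=1\ot q_Y$ has the form $1\ot p$, and every natural family $q_Y\in\End(Z\ot Y)$ with $q_{Y\ot Y'}=q_Y\ot1$ has the form $p\ot1$, for some $p\in\End(Z)$.
\end{Def}

\begin{Def}\label{DefRigid}
Let $X,\bar X$ be objects. A \emph{left pair} $(f,\bar f)$ and a \emph{right pair} $(g,\bar g)$ consist of morphisms
\[f\colon U\to X\ot Y,\quad \bar f\colon Y\to\bar X\ot U,\qquad g\colon U'\to Y'\ot X,\quad\bar g\colon Y'\to U'\ot\bar X.\]
They are \emph{compatible} if
\begin{equation}\label{EqSnake}
(g^*\ot 1_Y)(1_{Y'}\ot f)=(1_{U'}\ot\bar f^*)(\bar g\ot1_U).
\end{equation}
We call $\bar X$ a \emph{conjugate} of $X$ if there are a set of left pairs and a set of right pairs, with $U=Y=U'=Y'$ a fixed generator, such that each left pair is compatible with each right pair and each of the four families $\{f\},\{\bar f\},\{g\},\{\bar g\}$ is total.

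We call $\CatC$ \emph{rigid} if it is non-degenerate and every object embeds in an object with a conjugate.
\end{Def}

\begin{Exa}\label{ExaUnit}
If $\CatC$ has a unit $\one$, it is non-degenerate: take $p=q_\one$. If moreover $r\colon\one\to\bar X\ot X$ and $\bar r\colon\one\to X\ot\bar X$ solve the conjugate equations, then the Frobenius transposes $f=(1\ot\bar f^*)(\bar r\ot1)$ and $g=(\bar g^*\ot1)(1\ot r)$ of arbitrary $\bar f,\bar g$ satisfy \eqref{EqSnake}. So $\bar X$ is a conjugate in our sense.
\end{Exa}

Compatibility is preserved when $(f,\bar f)$ is replaced by $((1\ot b)fc,(1\ot c^*)\bar fb^*)$ for morphisms $b,c$, and similarly for right pairs. Hence the choice of generator is irrelevant. Conjugates pass to direct sums, since both sides of \eqref{EqSnake} vanish for pairs belonging to different summands. Taking adjoints in \eqref{EqSnake} shows that the exchanged pairs $(\bar f,f)$, $(\bar g,g)$ make $X$ a conjugate of $\bar X$. By passing to $X\oplus\bar X$, we see that a rigid category has a \emph{self-conjugate generator}. By this we mean a generator $X$, conjugate to itself through sets of pairs of morphisms $X\to X\ot X$ which are stable under exchange. Note also that rigidity is preserved on reversing the tensor product.

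\subsection{Fibre functors}

The $I$-bigraded Hilbert spaces form a W$^*$-tensor category, the product of $K$ and $K'$ having components $\bigoplus_lK_{kl}\ot K'_{lm}$.

\begin{Def}
A \emph{fibre functor over $I$} is a faithful normal $*$-functor $F$ from $\CatC$ to $I$-bigraded Hilbert spaces, with coherent natural unitaries $F(Y)\ot F(Z)\cong F(Y\ot Z)$, such that no row or column of $F(G)$ is zero for a generator $G$.
\end{Def}

Two pairs $(\CatC,F)$ are \emph{equivalent} if some unitary tensor equivalence intertwines the fibre functors up to a unitary monoidal isomorphism.

\begin{Lem}\label{LemBialg}
Assigning to $(M,\Delta)$ the category $\Rep(M)$ with its forgetful functor gives a bijection between isomorphism classes of $I$-partial von Neumann bialgebras and equivalence classes of W$^*$-tensor categories with a fibre functor over $I$.
\end{Lem}

\begin{proof}
Given $(\CatC,F)$, let $M\cong F(\End G)'$ be the algebra of natural endomorphisms of $F$, viewed as a functor to ungraded Hilbert spaces. It contains the grading projections $\lambda_k,\rho_k$. The lift $\CatC\to\Rep(M)$ of $F$ sends $G$ to a generator and is bijective on $\End(G)$ by the bicommutant theorem, so it is an equivalence. Define $\Delta(x)$ on $F(G)\ot F(G)$ as $x_{G\ot G}$, extended by zero. It commutes with $M'\ot M'$, and coherence gives coassociativity. The two constructions are mutually inverse.
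\end{proof}

\subsection{The involution on a self-conjugate generator}\label{SecS}

Let $(M,\Delta)$ be a partial von Neumann bialgebra, and suppose that $\Rep(M)$ has a self-conjugate generator $X$, with set of right pairs $\mathcal P$. Call $f\in\Mor(U,XY)$ \emph{transposable} if it belongs to a left pair $(f,f^\vee)$ compatible with all of $\mathcal P$. The matrix coefficient of \eqref{EqSnake} between $v'\ot y$ and $v\ot u$ reads
\begin{equation}\label{EqCoef}
\la\kappa,f_yu\ra=\la\bar f_uy,\bar\kappa\ra,\qquad\text{where }\kappa={}_vg\,v',\quad\bar\kappa={}_{v'}\bar g\,v.
\end{equation}
For $(g,\bar g)\in\mathcal P$ we call these $(\kappa,\bar\kappa)$ \emph{test vectors}.

\begin{Lem}\label{LemS}
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The transpose $f^\vee$ is unique and antilinear in $f$, and
\[f^{\vee\vee}=f,\qquad((1\ot b)fc)^\vee=(1\ot c^*)f^\vee b^*,\qquad(f\ot1)^\vee=f^\vee\ot1.\]
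For each $Y$ there is a net of transposable positive contractions $e_i\in\End(XY)$ tending strongly to $1$.
\item The vectors $f_yu$, with $f$ transposable, form a dense subspace of $X$. The map $f_yu\mapsto f^\vee_uy$ is well defined and closable. Its closure $S$ is an antilinear involution with $S\lambda_k\supseteq\rho_kS$ and $S\rho_k\supseteq\lambda_kS$.
\item For transposable $f$ and $\kappa\in D(S^*)$,
\begin{equation}\label{EqL}
({}_\kappa f)^*={}_{S^*\kappa}f^\vee.
\end{equation}
A right pair $(g,\bar g)$ is compatible with all $(f,f^\vee)$ if and only if
\begin{equation}\label{EqR}
(g_\zeta)^*=\bar g_{S\zeta}\qquad\text{for all }\zeta\in D(S).
\end{equation}
\item The morphisms $X\to XX$ have no common kernel, so $XX$ is faithful.
\end{enumerate}
\end{Lem}

\begin{proof}
If $\zeta$ is orthogonal to all test vectors $\kappa$, then $X\ot\zeta\perp XX$ by totality, so $\zeta=0$. Thus the $\kappa$ are total in $X$, and so are the $\bar\kappa$ and the $f_yu$. By \eqref{EqCoef}, $f^\vee$ is unique, and the formulas in (1) follow from \eqref{EqSnake}. The transposable elements of $\End(XY)$ form a right ideal, which is $\sigma$-weakly dense by totality. Kaplansky's theorem provides the $e_i$.

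The vectors $f_yu$ form a subspace because we can take direct sums in $U$ and $Y$. By \eqref{EqCoef}, the map in (2) is well defined and closable, and $S^*\kappa=\bar\kappa$ for test vectors. For the gradings, note that $\lambda_k\rho_lf_yu=f_{\lambda_ly}\lambda_ku$. Both claims in (3) are restatements of \eqref{EqCoef} and the definition of $S$. Finally, if $f^\vee y=0$ for all transposable $f\colon X\to XX$, then all $f_y$ vanish, so $y=0$.
\end{proof}

We write $\nabla=S^*S$. As for any closed involution, $SS^*=\nabla^{-1}$ and $\nabla^{it}$ commutes with $S$ and $S^*$. It also commutes with the gradings.

\begin{Lem}\label{LemErg}
Suppose that $f\mapsto(\nabla^{it}\ot\nabla^{it})f\nabla^{-it}$ preserves $\Mor(X,XX)$ for all $t$. Then
\[\B_0:=\{b\in B(X):(1\ot b)f=fb\text{ for all }f\in\Mor(X,XX)\}=M_\rho.\]
\end{Lem}

\begin{proof}
The space $\B_0$ contains $M_\rho$, is $\sigma$-weakly closed and is invariant under $\Ad\nabla^{it}$. So it suffices to treat entire $b\in\B_0$, for which $b^*D(S)\subseteq D(S)$. For $(g,\bar g)\in\mathcal P$ and $\zeta\in D(S)$ we have $g_{b^*\zeta}=g_\zeta b$, hence $\bar g_{Sb^*\zeta}=b^*\bar g_{S\zeta}$ by \eqref{EqR}. As the $\bar g$ are total,
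\[E(v\ot Sb^*\zeta)=E(bv\ot S\zeta),\qquad v\in X.\]
Choosing $0\ne S\zeta\in\lambda_lX$, we find $\rho_lb\in\C\rho_l$.
\end{proof}

\section{Representations of partial locally compact quantum groups}

In this section $(M,\Delta)$ has a left invariant weight $\varphi$ and a right invariant weight $\psi$. We write $(H,\Lambda)$ for the GNS construction of $\psi$, and $R(\xi)=R^\psi(\xi)$.

\subsection{The regular representation}

For $\eta$ in a representation $Y$, define $v_\eta\colon H\to H\ot Y$ by
\[(v_\eta)_y\Lambda(x)=\Lambda((\id\ot\omega_{y,\eta})\Delta(x)),\qquad x\in\n_\psi.\]
Put $\rho'_m\Lambda(x)=\Lambda(x\rho_m)$. Letting $y$ run through an orthonormal basis, we see from right invariance that $v_\eta$ is well defined and that
\begin{equation}\label{Eqv}
v_\eta^*v_{\eta'}=\sum_m\la\eta,\rho_m\eta'\ra\rho'_m.
\end{equation}
It is characterised by $(R(\xi)\ot1)v_\eta\Lambda(x)=\Delta(x)(\xi\ot\eta)$ for $\psi$-bounded $\xi\in H$. It follows that $v_\eta\in\Mor(H,HY)$, that $(1\ot b)v_\eta=v_{b\eta}$ for morphisms $b$, and, by coassociativity, that $(v_\kappa\ot1)v_\eta=v_{E(\kappa\ot\eta)}$. Hence $V(\xi\ot\eta)=v_\eta\xi$ defines a partial isometry $V\in B(H)\bar\ot M$ with
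\[V^*V=\sum_m\rho_m'\ot\rho_m,\qquad V(x\ot1)=\Delta(x)V.\]
Mirror symmetry gives a partial isometry $W\in M\bar\ot B(H_\varphi)$. With $\lambda_k'\Lambda_\varphi(x)=\Lambda_\varphi(x\lambda_k)$, it satisfies $W^*W=\sum_k\lambda_k\ot\lambda'_k$ and
\[W(1\ot x)=\Delta(x)W,\qquad(\Delta\ot\id)(W)=W_{23}W_{13},\qquad(1\ot\lambda_k')W=W(\rho_k\ot1).\]
Therefore $(\Delta\ot\id)(W^*)W_{23}=E_{12}W_{13}^*$. Put $z(a,b)=(\id\ot\omega_{a,b})(W^*)$ and let $(\varepsilon_j)$ be an orthonormal basis of $H_\varphi$. Slicing the last identity gives
\begin{equation}\label{EqK}
\sum_j\Delta(z(a,\varepsilon_j))(1\ot z(b,\varepsilon_j)^*)=E(z(a,b)\ot1).
\end{equation}
Let $\mathcal D=\{c^*a_0:c\in\n_\psi,\ a_0\in H_\varphi\}$, a total set. For $a=c^*a_0$ we have $z(a,b)=(\id\ot\omega_{a_0,b})(W^*\Delta(c))$. Since $\Lambda$ is closed, $z(a,b)\in\n_\psi$ and
\[K_ab:=\Lambda(z(a,b))=(1\ot a_0^*)W^*v_b\Lambda(c).\]
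So $K_a\colon H_\varphi\to H$ is bounded. From $W^*=W^*E$ we get $\rho'_mK_a=K_a\lambda_m$. The next lemma follows the argument of \cite{KV,VD} for $|I|=1$.

\begin{Lem}\label{LemV}
The vectors $K_ab$ with $a,b\in\mathcal D$ are total in $H$, and $VV^*=E$. For $a\in\mathcal D$, $b\in H_\varphi$ and $y\in Y$,
\begin{equation}\label{EqVstar}
V^*(K_ab\ot y)=\sum_jK_a\varepsilon_j\ot z(b,\varepsilon_j)^*y.
\end{equation}
\end{Lem}

\begin{proof}
The right hand side of \eqref{EqVstar} is $\Xi=(K_a\ot1)\Sigma W(y\ot b)$, which lies in the range of $V^*V$. After applying $R(\xi)\ot1$, equation \eqref{EqK} shows that $V\Xi=E(K_ab\ot y)$. This proves \eqref{EqVstar}.

Let $\mathcal K$ be the closed span of the $K_ab$, and let $\zeta\perp\mathcal K$. The formula for $K_ab$ gives $V^*W(\zeta\ot\Lambda_\varphi(x))=0$ for $x\in\n_\varphi$. Applying $1\ot R^\varphi(\eta)$ we get $V^*\Delta(x)(\zeta\ot\eta)=0$, and letting $x\to1$ we get $V^*(\zeta\ot\eta)=0$. So $V$ has range in $\mathcal K\ot Y$. By \eqref{EqVstar}, so has $V^*V$. Taking $Y$ faithful, we conclude that $\mathcal K=H$. Now $V\Xi=E(K_ab\ot y)$ gives $VV^*=E$.
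\end{proof}

\subsection{Conjugates}

\begin{Lem}\label{LemRight}
Let $f\colon U\to XY$, $\bar f\colon Y\to XU$ be morphisms, and suppose that $\kappa,\bar\kappa\in X$ satisfy $\la\kappa\ot y,fu\ra=\la\bar fy,\bar\kappa\ot u\ra$ for all $u,y$. Then $(f,\bar f)$ is compatible with $(v_\kappa,v_{\bar\kappa})$.
\end{Lem}

\begin{proof}
By Lemma \ref{LemV}, the $v_u$ and the $v_y$ are total. By \eqref{Eqv},
\begin{align*}
v_y^*(v_\kappa^*\ot1)(1\ot f)v_u&=v_{E(\kappa\ot y)}^*v_{fu}=\textstyle\sum_m\la\kappa\ot y,f\rho_mu\ra\rho'_m,\\
v_y^*(1\ot\bar f^*)(v_{\bar\kappa}\ot1)v_u&=v_{\bar fy}^*v_{E(\bar\kappa\ot u)}=\textstyle\sum_m\la\bar fy,\bar\kappa\ot\rho_mu\ra\rho'_m.\qedhere
\end{align*}
\end{proof}

\begin{Prop}\label{PropConj}
The representation $H$ is a self-conjugate generator, with left pairs $(v_\eta R(\xi)^*,v_\xi R(\eta)^*)$ for $\psi$-bounded $\xi,\eta\in H$, and right pairs $(v_{K_ab},v_{K_ba})$ for $a,b\in\mathcal D$.
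\end{Prop}

\begin{proof}
The families are total by Lemma \ref{LemV}. By \eqref{EqVstar},
\[\la K_ab\ot y,v_\eta R(\xi)^*u\ra=\sum_j\la z(a,\varepsilon_j)\xi,u\ra\,\la y,z(b,\varepsilon_j)\eta\ra.\]
Exchanging $(a,\xi,u)$ with $(b,\eta,y)$ turns the right hand side into its complex conjugate. So Lemma \ref{LemRight} applies.
\end{proof}

\subsection{Non-degeneracy}

We apply Section \ref{SecS} to $X=H$. Let $\psi'$ be any right invariant weight, with associated $\Lambda',v',V'$. Let $T$ be the closure of $\Lambda(x)\mapsto\Lambda'(x^*)$, for $x\in\n_\psi\cap\n_{\psi'}^*$.

\begin{Lem}\label{LemComm}
The operator $V$ on $H\ot H$ commutes with $(T^*T)^{it}\ot\nabla^{it}$.
\end{Lem}

\begin{proof}
By definition, $T(v_\kappa)_\zeta\supseteq(v'_\zeta)_\kappa T$. By \eqref{EqL} and Lemma \ref{LemRight} for $\psi'$, the pair $(v'_{S^*\zeta},v'_\zeta)$ satisfies \eqref{EqR} whenever $\zeta\in D(S^*)$. For $\xi\in D(T)$, $\xi'\in D(T^*)$ and $\kappa\in D(S)$, we obtain
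\[\la T^*\xi'\ot S^*\zeta,V(\xi\ot\kappa)\ra=\la(v'_{S^*\zeta})_\kappa T\xi,\xi'\ra=\la T\xi,(v'_\zeta)_{S\kappa}\xi'\ra=\la V'^*(T\xi\ot S\kappa),\xi'\ot\zeta\ra.\]
Thus $QV\supseteq V'^*Q$ for the closed operator $Q=T\ot S$. Exchanging $\psi$ and $\psi'$ replaces $Q$ by $Q^{-1}$ and gives $QV^*\supseteq V'Q$, whence $Q^*V'^*\supseteq VQ^*$. So $Q^*QV\supseteq VQ^*Q$.
\end{proof}

The \emph{legs} of $\Delta$ are the von Neumann algebras generated by all $(\id\ot\omega)\Delta(x)$, resp.\ all $(\omega\ot\id)\Delta(x)$. We call $\Delta$ \emph{full} if both equal $M$. We call it \emph{ergodic} if $\Delta(x)=(1\ot x)E$ implies $x\in M_\rho$, and $\Delta(x)=(x\ot1)E$ implies $x\in M_\lambda$.

\begin{Lem}\label{LemND}
If a partial von Neumann bialgebra is full and ergodic, then its representation category is non-degenerate.
\end{Lem}

\begin{proof}
A natural family $q_Y\in\End(YZ)$ with $q_{Y'Y}=1\ot q_Y$ comes from some $q=EqE\in M\bar\ot B(Z)$ with $(\Delta\ot\id)(q)=q_{23}E_{12}$. By ergodicity $q\in M_\rho\bar\ot B(Z)$. So $q=(1\ot p)E$ with $p$ commuting with the $\lambda_l$. Then $1\ot p$ commutes with $\Delta(M)$, and $p$ is a morphism by fullness. The other side is symmetric.
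\end{proof}

\begin{Theorem}\label{TheoRigid}
For a partial locally compact quantum group, $\Delta$ is full and ergodic and $\Rep(M)$ is rigid. Every right invariant weight has the form $\sum_kc_k\psi(\lambda_k\,\cdot\,\lambda_k)$ with scalars $c_k>0$.
\end{Theorem}

\begin{proof}
Lemma \ref{LemComm} for $\psi'=\psi$ and the formula $\Delta(x)=V(x\ot1)V^*$ give
\[\Delta\sigma^\psi_t=(\sigma_t^\psi\ot\Ad\nabla^{it})\Delta.\]
So the first leg $N$ is $\sigma^\psi$-invariant. The slices of $\Delta(\n_\psi)$ lie in $N\cap\n_\psi$. Their $\sigma$-weak closure contains all $\rho_l$, so $\psi|_N$ is semifinite. Their images under $\Lambda$ are total, since $VV^*=E$. Hence Takesaki's conditional expectation onto $N$ is the identity. By mirror symmetry, $\Delta$ is full.

The displayed formula now shows that $\tau_t=\Ad\nabla^{it}$ preserves $M$. Coassociativity gives $(\id\ot\Delta\tau_t)\Delta=(\id\ot(\tau_t\ot\tau_t)\Delta)\Delta$, so $\Delta\tau_t=(\tau_t\ot\tau_t)\Delta$ by fullness. Thus Lemma \ref{LemErg} applies, and with its mirror image it shows that $\Delta$ is ergodic. Rigidity follows from Proposition \ref{PropConj} and Lemma \ref{LemND}.

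Finally, let $u_t=[D\psi':D\psi]_t$. By Lemma \ref{LemComm} for $\psi'$ and for $\psi$, the operator $V$ commutes with $u_t\ot1$. So $\Delta(u_t)=(u_t\ot1)E$ and $u_t\in M_\lambda$. As $\sigma^\psi$ fixes $M_\lambda$, we get $u_t=\sum_kc_k^{it}\lambda_k$.
\end{proof}

\section{Tannaka--Kre\u{\i}n--Woronowicz duality for partial locally compact quantum groups}

We now go in the other direction. Let $(M,\Delta)$ be an $I$-partial von Neumann bialgebra such that $\Rep(M)$ is rigid. Fix a self-conjugate generator $X$, and keep the notation of Section \ref{SecS}. We first construct partial traces over $X$, then identify their modular group, and finally obtain an invariant weight by comparing the left trace with the right one.

\subsection{Partial traces}

\begin{Lem}\label{LemCanc}
Let $Y,Z$ be representations and $w\in Z$. A morphism defined on $YZ$ which vanishes on $Y\ot w$ also vanishes on $Y\ot Mw$. The mirror statement holds as well.
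\end{Lem}

\begin{proof}
As $X$ is a generator, we may take $Y=X$. Let $q$ be the projection onto the closed span $\mathcal K$ of $\Delta(M)(X\ot w)$. It lies in $\End(XZ)$ and in $M\bar\ot B(Z)$. For $f\in\Mor(X,XX)$ and an orthonormal basis $(\varepsilon_j)$ of $X$, coassociativity gives
\[({}_\kappa f\ot1)\Delta(x)(\xi\ot w)=\sum_j\Delta\big((\omega_{\kappa,\varepsilon_j}\ot\id)\Delta(x)\big)({}_{\varepsilon_j}f\,\xi\ot w)\in\mathcal K.\]
By \eqref{EqL}, $q$ therefore commutes with ${}_\kappa f\ot1$ when $f$ is transposable and $\kappa\in D(S^*)$. Hence
\[(1\ot q)(f\ot1)=(f\ot1)q=(\Delta\ot\id)(q)(f\ot1),\]
so that $(\Delta\ot\id)(q)=q_{23}E_{12}$. By non-degeneracy, $q=(1\ot p)E$ with $p\in\End(Z)$. Since $E(X\ot w)\subseteq\mathcal K$, we have $pw=w$. Thus $E(X\ot Mw)\subseteq\mathcal K$.
\end{proof}

Let $\Tr_\nabla$ be the weight on $B(X)$ with density $\nabla$. Thus $\Tr_\nabla(AA^*)$ is the squared Hilbert--Schmidt norm of $SA$, understood to be infinite unless $A$ maps into $D(S)$. Put
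\[\tL=\Tr_\nabla\ot\id\ \text{ on }B(X\ot Y),\qquad\tR=\id\ot\Tr_{\nabla^{-1}}\ \text{ on }B(Y\ot X).\]
Since both weights are sums of normal functionals, $\tL\tR=\tR\tL$ on $B(X\ot Y\ot X)^+$.

\begin{Prop}\label{PropTr}
The maps $\tL$ and $\tR$ restrict to nsf operator valued weights from $\End(XY)$, resp.\ $\End(YX)$, to $\End(Y)$. A morphism $f\colon U\to XY$ is transposable if and only if $\tL(ff^*)$ is bounded. For transposable $f,f'$ with the same source,
\begin{equation}\label{EqTr}
\tL(f'f^*)=f'^{\vee*}f^\vee.
\end{equation}
\end{Prop}

\begin{proof}
Let $a\in\Mor(U,XY)$. Let $\Gamma$ be the set of $(y,\Xi)\in Y\oplus XU$ such that $\la\kappa\ot y,au\ra=\la\Xi,\bar\kappa\ot u\ra$ for all $u$ and all test vectors. Equivalently,
\[(1\ot a^*)(g\ot1)(v'\ot y)=(\bar g^*\ot1)(v'\ot\Xi),\qquad(g,\bar g)\in\mathcal P,\ v'\in X.\]
By Lemma \ref{LemCanc}, $\Gamma$ is $M$-invariant. It is the graph of a closed operator $A$, densely defined in a subrepresentation of $Y$. Let $p_n\in\End(Y)$ be the spectral projection of $|A|$ for $[0,n]$. Then $(1\ot p_n)a$ is transposable, with transpose $Ap_n$. As $S$ is closed, it follows that $Sa_yu=(1\ot u^*)Ay$ for $y\in D(A)$.

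Conversely, suppose that $Sa_y$ is Hilbert--Schmidt. Then $Sa_yu=(1\ot u^*)\Xi$ for a vector $\Xi$, which lies in $XU$ because $S$ exchanges the gradings. Since $S^*\kappa=\bar\kappa$, we have $(y,\Xi)\in\Gamma$. Therefore
\[\tL(aa^*)(\omega_y)=\Tr_\nabla(a_ya_y^*)=\begin{cases}\|Ay\|^2&y\in D(A),\\ \infty&\text{otherwise.}\end{cases}\]
This is invariant under the unitaries of $M$. So $\tL(aa^*)$ lies in the extended positive part of $\End(Y)$, and it is bounded exactly when $a$ is transposable. Polarisation gives \eqref{EqTr}. Semifiniteness follows from Lemma \ref{LemS}(1), and the remaining properties are inherited from $B(X\ot Y)$.

For $a\in\Mor(U,YX)$, consider the set of $(y,\Xi)\in Y\oplus UX$ with $S^*({}_ya\,u)=(u^*\ot1)\Xi$ for all $u$. By the definition of $S$, this condition says that
\[(a^*\ot1)(1\ot f)(y\ot v)=(1\ot f^{\vee*})(\Xi\ot v)\]
for all transposable $f$ and all $v$. So the set is $M$-invariant by Lemma \ref{LemCanc}. As $\tR(aa^*)(\omega_y)$ equals $\|\Xi\|^2$ if such a $\Xi$ exists and is infinite otherwise, $\tR$ restricts as claimed. It is semifinite because $\tR(aa^*)=b\bar g^*\bar gb^*$ for $a=(b\ot1)g$ with $(g,\bar g)\in\mathcal P$ and $b\in\Mor(X,Y)$.
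\end{proof}

\begin{Lem}\label{LemAlpha}
Let $\theta$ be an nsf weight on $\End(Y)$, and put $\alpha_t=\sigma_t^{\theta\tL,\theta}$. If $f\in\Mor(Y,XY)$ is transposable, then so is $\alpha_t(f)$, and $\alpha_t(f)^\vee=\alpha_t(f^\vee)$.
\end{Lem}

\begin{proof}
Transposability is preserved by \ref{T1} and Proposition \ref{PropTr}. Let $\mathcal H$ be the Hilbert space completion of $\n=\{f\in\Mor(Y,XY):\theta(f^*f)<\infty\}$. The modular operator of $\theta\oplus\theta\tL$ restricts to an operator $D$ on $\mathcal H$ with $D^{it}f=\alpha_t(f)$ and $\|D^{1/2}f\|^2=\theta\tL(ff^*)$.

Let $\mathfrak a$ be the space of transposable $f$ with $f,f^\vee\in\n$. It is dense in $\mathcal H$, as it contains $(1\ot c^*)e_if$ for $f\in\n$ and $c\in\n_\theta$. By \eqref{EqTr} it is $\alpha$-invariant, and $\|f^\vee\|=\|D^{1/2}f\|$ on it. So $\mathfrak a$ is a core for $D^{1/2}$, and the closure of $f\mapsto f^\vee$ is an involution with modulus $D^{1/2}$. This involution commutes with $D^{it}$, which proves the claim on $\mathfrak a$. For general $f$, apply it to $(1\ot c^*)fd\in\mathfrak a$ with $c,d\in\n_\theta$.
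\end{proof}

\subsection{The scaling group}

Put $\XX=X\oplus XX$. The closed involution $S_2=\Sigma(S\ot S)$ commutes with $E$, so $\mathbb S=S\oplus S_2$ is a closed involution on $\XX$ which exchanges the gradings. The partial trace $\mathbb L=\Tr_{\mathbb S^*\mathbb S}\ot\id$ equals $\tL\oplus\tL\tL$. It is therefore an nsf operator valued weight from $\End(\XX Y)$ to $\End(Y)$, and it commutes with $\tR$. We regard $\Mor(X,XX)$ as a corner of $\End(\XX)$.

\begin{Lem}\label{LemTau}
There is a continuous one-parameter automorphism group $\tau$ of $\End(\XX)$, preserving the corners, such that
\[\sigma_t^{\theta\mathbb L}(a\ot1_Y)=\tau_t(a)\ot1_Y\]
for all $Y$ and all nsf weights $\theta$ on $\End(Y)$. If $f\in\Mor(X,XX)$ is transposable, then so is $\tau_t(f)$, and $\tau_t(f)^\vee=\tau_t(f^\vee)$.
\end{Lem}

\begin{proof}
Call the left hand side $q_Y$. Apply $\sigma_t^{\theta'\mathbb L,\theta\mathbb L}$ to the identity $(1\ot c)(a\ot1)=(a\ot1)(1\ot c)$, for $c\in\Mor(Y,Y')$. By \ref{T1}, we find that $q_Y$ is natural in $Y$ and independent of $\theta$. Now compute $q_{YX}$ with the weight $\theta\tR$. Since $(\theta\tR)\mathbb L=(\theta\mathbb L)\tR$, \ref{T1} gives $q_{YX}=q_Y\ot1$. By naturality $q_{YY'}=q_Y\ot1$ for all $Y'$, and non-degeneracy yields $\tau_t(a)$.

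For the last claim, apply Lemma \ref{LemAlpha} to $f\ot1_X$, with $Y=XX$ and a weight of the form $\theta\tL$. It shows that $(\tau_t(f)\ot1,\tau_t(f^\vee)\ot1)$ is compatible with $\mathcal P$, and we can cancel $1_X$ from \eqref{EqSnake}.
\end{proof}

Our next aim is to show that $\tau$ is implemented by $\nabla$. Call $h\in\Mor(U,\XX Y)$ \emph{admissible} if $\mathbb L(hh^*)$ is bounded. Then $\tilde h_uy=\mathbb Sh_yu$ defines a bounded operator $\tilde h\colon Y\to\XX U$, and
\begin{equation}\label{EqTr2}
\mathbb L(h'h^*)=\tilde h'^*\tilde h,\qquad(hc)^\sim=(1\ot c^*)\tilde h,\qquad(h\ot1)^\sim=\tilde h\ot1.
\end{equation}
For transposable $f$ we have $\tilde f=f^\vee$. If $f$ and $f'$ are transposable and composable as below, then expanding $((1\ot f')f)_yu=\sum_jf_{\varepsilon_j}u\ot f'_y\varepsilon_j$ in an orthonormal basis shows that
\begin{equation}\label{EqComp}
((1\ot f')f)^\sim=(1\ot f^\vee)f'^\vee.
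\end{equation}
These particular transposes are morphisms, and they are total in $\XX U$. By the first formula of \eqref{EqTr2}, every $\tilde h$ is then a morphism.

\begin{Lem}\label{LemFlat}
Let $a\in\End(\XX)$ be entire for $\tau$. There is a unique $a^\flat\in\End(\XX)$ such that $(a\ot1)h$ is admissible with $((a\ot1)h)^\sim=(a^\flat\ot1)\tilde h$ for all admissible $h$. Moreover, $a^{\flat*}=(\tau_{-i}(a)^*)^\flat$. The map $\flat$ preserves the corners, and
\begin{equation}\label{EqHalf}
S_2a\supseteq a^\flat S\qquad\text{if }a\in\Mor(X,XX).
\end{equation}
\end{Lem}

\begin{proof}
For fixed $U$, the vectors $\tilde hy$ form a dense subspace of $\XX U$. By \ref{T1}, $(a\ot1)h$ is admissible and
\[\|((a\ot1)h)^\sim y\|\le\|\tau_{-i/2}(a)\|\,\|\tilde hy\|.\]
So there is $q_U\in\End(\XX U)$ with $q_U\tilde h=((a\ot1)h)^\sim$. By \eqref{EqTr2} this family is natural and $q_{UU'}=q_U\ot1$. Non-degeneracy provides $a^\flat$. The formula for $a^{\flat*}$ is the second identity of \ref{T1} for $z=h'h^*$. The map $\flat$ is multiplicative and fixes the projections onto $X$ and $XX$, so it preserves the corners. Finally, $S_2af_yu=a^\flat f^\vee_uy$ for transposable $f$, and the vectors $f_yu$ form a core for $S$.
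\end{proof}

The same argument does not give the analogue of \eqref{EqHalf} for morphisms $XX\to X$, since we do not know that the vectors $h_yu$ form a core for $S_2$. The next lemma gets around this.

\begin{Lem}\label{LemBack}
Let $f\in\Mor(X,XX)$ be transposable, with $f$ and $g=f^\vee$ entire for $\tau$. Then $Sf^*\supseteq f^{*\flat}S_2$.
\end{Lem}

\begin{proof}
For $\kappa\in D(S^*)$ one has $S((S^*\kappa)^*\ot1)\supseteq(1\ot\kappa^*)S_2$, as is checked on elementary tensors. By \eqref{EqL}, $f^*(\kappa\ot\zeta)={}_{S^*\kappa}g\,\zeta$. For $\zeta\in D(S)$, this vector thus lies in $D(S)$ by \eqref{EqHalf}, and
\[Sf^*(\kappa\ot\zeta)=(g^\flat)_\kappa S\zeta.\]
As $S$ is closed, this extends to all $\kappa\in X$. Put $k=f^{*\flat*}$. It remains to show that the right pair $(g^\flat,k)$ satisfies \eqref{EqR}, for then the right hand side equals $f^{*\flat}(S\zeta\ot S\kappa)$ when $\kappa\in D(S)$.

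By Lemma \ref{LemS}(3), we have to prove that
\begin{equation}\label{EqGoal}
(g^{\flat*}\ot1)(1\ot f_1)=(1\ot g_1^*)(k\ot1)
\end{equation}
for every transposable $f_1\colon U\to XY$, where $g_1=f_1^\vee$. Take transposable $f_2\colon U\to XU'$ and $f_3\colon Y\to XY'$, with transposes $g_2$ and $g_3$. Put
\[A=(g\ot1)f_3,\qquad B=(1\ot f_2)g_1,\qquad C=(f^*\ot1)(1\ot f_3)f_1.\]
By Lemma \ref{LemFlat} and \eqref{EqComp},
\[\tilde A=(g^\flat\ot1)g_3,\qquad\tilde B=(1\ot f_1)g_2,\qquad C^\vee=(k^*\ot1)(1\ot g_1)g_3.\]
Viewed as a morphism $Y\to X(XY')$, $A$ is transposable with $A^\vee=(1\ot f_3^*)(f\ot1)$. So $\tL(Ag_1^*)=C$ by \eqref{EqTr}. Taking the two partial traces one after the other, we get
\[\tilde A^*\tilde B=\tL\tL(AB^*)=\tL\big(\tL(Ag_1^*)f_2^*\big)=\tL(Cf_2^*)=C^{\vee*}g_2.\]
This is \eqref{EqGoal} multiplied by $g_3^*$ on the left and by $g_2$ on the right. Both of these families are total.
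\end{proof}

\begin{Prop}\label{PropTau}
For all $f\in\Mor(X,XX)$, we have $\tau_t(f)=(\nabla^{it}\ot\nabla^{it})f\nabla^{-it}$.
\end{Prop}

\begin{proof}
Let $\mathcal A$ be the space of transposable $f\in\Mor(X,XX)$ such that $f$ and $f^\vee$ have compact $\tau$-spectrum. By Lemma \ref{LemTau}, $\int\phi(t)\tau_t(f)dt$ has transpose $\int\overline{\phi(t)}\tau_t(f^\vee)dt$ for transposable $f$ and $\phi\in L^1(\R)$. So $\mathcal A$ is $\sigma$-weakly dense and stable under all $\tau_z$.

For $f\in\mathcal A$, Lemmas \ref{LemBack} and \ref{LemFlat} give $S\tau_{-i}(f)^*\supseteq f^{\flat*}S_2$, hence $S_2^*f^\flat\supseteq\tau_{-i}(f)S^*$. Together with \eqref{EqHalf}, this yields $(\nabla\ot\nabla)f\supseteq\tau_{-i}(f)\nabla$. Let $\xi$ and $\eta$ have compact spectral support for $\log\nabla$ and $\log(\nabla\ot\nabla)$. By iteration, the entire function
\[z\mapsto\la(\nabla\ot\nabla)^{\bar z}\eta,f\nabla^{-z}\xi\ra-\la\eta,\tau_{-iz}(f)\xi\ra\]
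vanishes on $\N$. By \ref{T3} it is zero. Put $z=it$ and use density.
\end{proof}

\subsection{Invariant weights}

Fix an nsf weight $\theta$ on $\End(X)$, and put $\alpha_t=\sigma_t^{\theta\tL,\theta}$ on $\Mor(X,XX)$. Define
\[\B_t=\{b\in B(X):(\nabla^{it}\ot b)f=\alpha_t(f)b\text{ for all }f\in\Mor(X,XX)\}.\]
By Proposition \ref{PropTau} and Lemma \ref{LemErg}, $\B_0=M_\rho$.

\begin{Lem}\label{Lemh}
There is a positive non-singular operator $h$ on $X$ with $h^{it}\in\B_t$ for all $t$, such that $h^{it}$ commutes with the gradings and implements $\sigma_t^\theta$.
\end{Lem}

\begin{proof}
Clearly $\B_s\B_t\subseteq\B_{s+t}$. Let $b\in\B_t$. Replace $f$ in the defining relation by $fc$ with $c\in\End(X)$, or multiply the relation by $\lambda_k$. With Lemma \ref{LemS}(4), we find $bc=\sigma_t^\theta(c)b$ and $b\lambda_k=\lambda_kb$. Next, for transposable $f$, slice the relation with $\kappa\in D(S^*)$ in the first leg and take adjoints. By \eqref{EqL} and Lemma \ref{LemAlpha}, this gives
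\[(\nabla^{it}\ot1)f^\vee b^*=(1\ot b^*)\alpha_t(f^\vee).\]
The $f^\vee$ are $\sigma$-weakly dense, so $b^*\in\B_{-t}$.

To produce elements of $\B_t$, consider the Connes cocycle $w_t=\sigma_t^{\theta\tL,\theta\tR}(1)\in\End(XX)$. For $f\in\Mor(X,XX)$, we compute $\sigma_t^{\theta\tL\tL,\theta\tR}(f\ot1)$ in two ways, using Lemma \ref{LemTau}, \ref{T1} and $\theta\tR\tL=\theta\tL\tR$:
\begin{align*}
\sigma_t^{\theta\tL\tL,\theta\tL}(f\ot1)\,\sigma_t^{\theta\tL,\theta\tR}(1)&=(\tau_t(f)\ot1)w_t,\\
\sigma_t^{\theta\tL\tL,\theta\tR\tL}(1)\,\sigma_t^{\theta\tL\tR,\theta\tR}(f\ot1)&=(1\ot w_t)(\alpha_t(f)\ot1).
\end{align*}
Fix $m\in I$ and a unit vector $\eta\in\lambda_mX$, and put $b_t=\nabla^{-it}(\id\ot\omega_\eta)(w_t)$. Slicing the last leg of the two right hand sides and using Proposition \ref{PropTau}, we obtain
\[fb_t=(\nabla^{-it}\ot b_t)\alpha_t(f),\qquad\text{that is,}\quad b_t\in\B_{-t}.\]

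Now $b_t=\rho_mb_t\rho_m$ is strongly continuous in $t$, and $b_0=\rho_m$. Moreover $b_t^*b_t$ and $b_tb_t^*$ lie in $\rho_m\B_0\rho_m=\C\rho_m$. So for small $t$, the $b_t/\|b_t\|$ form a strongly continuous family of unitaries on $\rho_mX$. Taking products, we see that every $\rho_m\B_t\rho_m$ contains a unitary of $\rho_mX$, unique up to a scalar. These unitaries form a continuous projective representation of $\R$, which lifts to a continuous unitary representation by \cite{Bar}. Let $h^{it}$ be the direct sum of these lifts over $m$.
\end{proof}

By \ref{T2}, $h=d\theta/d\varphi$ for an nsf weight $\varphi$ on $M$, whose modular group fixes all $\lambda_k$ and $\rho_k$. On $X\oplus XX$, the spatial derivative of $\theta\oplus\theta\tL$ with respect to $\varphi$ is $h\oplus d(\theta\tL)/d\varphi$, and it implements $\alpha$. Since $h^{it}\in\B_t$ and $\Mor(X,XX)$ is total, we conclude that
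\begin{equation}\label{EqDer}
d(\theta\tL)/d\varphi=\nabla\ot h\qquad\text{on }XX.
\end{equation}

\begin{Prop}\label{PropInv}
The weight $\varphi$ is left invariant.
\end{Prop}

\begin{proof}
Let $\xi\in X$ be $\theta$-bounded, $\kappa\in D(S^*)$, and $u$ a vector in a representation $U$. We claim that
\begin{equation}\label{EqTwoSup}
\sup_{\theta\tL(ff^*)\le1}|\la\kappa\ot\xi,fu\ra|^2=\sup_{\theta(g^*g)\le1}|\la g\xi,S^*\kappa\ot u\ra|^2,
\end{equation}
where $f\in\Mor(U,XX)$ and $g\in\Mor(X,XU)$. By \eqref{EqL} and \eqref{EqTr}, the substitution $g=f^\vee$ proves this if both suprema are restricted to transposable morphisms. The restriction changes neither side. On the left, approximate $f$ by $(1\ot p_n)f$, where $p_n$ is the spectral projection of $\tL(ff^*)$ for $[0,n]$; here $p_n\to1$ because $\theta$ is faithful. On the right, approximate $g$ by $e_ig$.

By \eqref{EqSup}, equation \eqref{EqTwoSup} says that $E(\kappa\ot\xi)$ is $\theta\tL$-bounded, with
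\[\Theta^{\theta\tL}(E(\kappa\ot\xi))=(\omega_{S^*\kappa}\ot\id)\Delta(\Theta^\theta(\xi)).\]
Put $x=\Theta^\theta(\xi)$ and $\eta=S^*\kappa$. Applying $\varphi$ and using \eqref{EqDer}, we get
\[\varphi((\omega_\eta\ot\id)\Delta(x))=\sum_k\|\nabla^{-1/2}\rho_k\kappa\|^2\,\|h^{-1/2}\lambda_k\xi\|^2=\sum_k\omega_\eta(\lambda_k)\varphi(\lambda_kx\lambda_k).\]
By normality, the outer terms agree for all $x\in M^+$ and $\eta\in D(S^*)$. Let $\varphi(x)<\infty$. Then the left hand side is a lower semicontinuous positive quadratic form in $\eta\in X$ which agrees with a bounded form on a dense subspace. It is therefore bounded, and the two forms agree everywhere. Finally, every $\omega\in M_*^+$ is a sum of functionals $\omega_\eta$.
\end{proof}

\subsection{The duality theorem}

\begin{Theorem}\label{TheoMain}
Let $I$ be a non-empty set. Sending $(M,\Delta)$ to $\Rep(M)$ with its forgetful functor gives a bijection between isomorphism classes of $I$-partial locally compact quantum groups and equivalence classes of rigid W$^*$-tensor categories with a fibre functor over $I$.
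\end{Theorem}

\begin{proof}
By Lemma \ref{LemBialg}, we must show that $(M,\Delta)$ has both invariant weights if and only if $\Rep(M)$ is rigid. One direction is Theorem \ref{TheoRigid}. For the other, apply Proposition \ref{PropInv} to $(M,\Delta)$ and to its mirror image.
\end{proof}

For $|I|=1$ the result can be stated without categorical language.

\begin{Cor}
Let $M\subseteq B(H)$ be a von Neumann algebra with a unital normal coassociative $*$-homomorphism $\Delta\colon M\to M\bar\ot M$. Then $(M,\Delta)$ is a locally compact quantum group if and only if $\Delta$ is full and ergodic and there are sets $\mathcal F,\mathcal G$ of bounded intertwiners $H\to H\ot H$, each with total ranges, such that $(g^*\ot1)(1\ot f)$ is self-adjoint for all $f\in\mathcal F$, $g\in\mathcal G$, after replacing $H$ by a suitable faithful normal representation.
\end{Cor}

\begin{proof}
For sufficiency, use the pairs $(f,f)$, $(g,g)$ and Lemma \ref{LemND}. For necessity, use Theorem \ref{TheoRigid}, and take the morphisms $f+\bar f$, $i(f-\bar f)$ and $g+\bar g$, $i(g-\bar g)$ formed from the pairs of Proposition \ref{PropConj}.
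\end{proof}

\section{Examples}

\subsection{Partial compact quantum groups}

Let a partial fusion C$^*$-category be given, with a unital morphism $F$ into $I$-bigraded Hilbert spaces as in the main theorem of \cite[Section 4]{DCT}. Its \emph{completion} $\CatC$ consists of arbitrary direct sums of the irreducible objects $u_a$, and $F$ extends to a fibre functor on it. The sum of the local units is a unit of $\CatC$, and $\CatC$ is rigid by Example \ref{ExaUnit}.

Theorem \ref{TheoMain} associates with these data the algebra $M=\prod_aB(F(u_a))$. The partial Hopf $*$-algebra of \cite{DCT} is by its definition the space of functionals on $M$ supported on finitely many $a$ and finitely many homogeneous components, with product dual to $\Delta$ and coproduct dual to the product of $M$. So our correspondence extends that of \cite{DCT}. The next proposition identifies the part of it that arises in this way.

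\begin{Prop}
A rigid W$^*$-tensor category with a fibre functor is such a completion if and only if it has a unit object.
\end{Prop}

\begin{proof}
Let $\one$ be a unit of $\Rep(M)$ and $X$ a self-conjugate generator. The unit constraints $\mu\colon X\one\to X$ and $\nu\colon\one X\to X$ satisfy
\[\mu(\xi\ot\kappa)\ot\eta=\xi\ot\nu(\kappa\ot\eta),\qquad\xi\in\rho_kX,\ \kappa\in\lambda_k\rho_m\one,\ \eta\in\lambda_mX.\]
So both are given by multiplication with one scalar $\epsilon(\kappa)$. As they are unitary, $\epsilon$ identifies $\one$ with the diagonally graded space $\ell^2(I)$, with basis $(\delta_k)$. Then $\End(\one)\subseteq\ell^\infty(I)$, so $\one$ is a sum of irreducibles $\one_\alpha$ corresponding to a partition $I=\bigsqcup I_\alpha$.

Let $Y\ne0$. Composing the given pairs with morphisms, we obtain compatible pairs $f\colon\one\to XY$, $\bar f\colon Y\to X$ and $g\colon\one\to YX$, $\bar g\colon Y\to X$. The $\bar f$ and the $\bar g$ each span a $\sigma$-weakly dense subspace of $\Mor(Y,X)\neq0$. So we can arrange that
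\[e=(g^*\ot1)(1\ot f)=\bar f^*\bar g\ne0.\]
On $\lambda_k\rho_lY$, this operator is $y\mapsto((g\delta_k)^*\ot1)(y\ot f\delta_l)$. Hence $e\lambda_k$ and $e\rho_l$ have Hilbert--Schmidt norm at most $\|f\|\|g\|$. Some normal representation of $\End(Y)$ thus contains a non-zero compact operator, so $\End(Y)$ has a minimal projection. It follows that every object is a sum of irreducibles.

If $Y=\one_\alpha Y\one_\beta$ is irreducible, then $e$ is a non-zero scalar, so $Y$ has finite-dimensional rows and columns. Cut $f$ and $g$ down to a suitable irreducible summand $\bar Y$ of $X$, and rescale so that $e=1$. The scalar $e'=(1\ot g^*)(f\ot1)$ satisfies $e'f=(1\ot e)f=f$. So $f$ and $g$ solve the conjugate equations. Since $g^*g$ is a non-zero scalar on $\one_\alpha$, we have $\lambda_kY\ne0$ for all $k\in I_\alpha$. A product of two irreducibles has finite-dimensional rows, and is therefore a finite sum of irreducibles. The finite sums of irreducibles thus form a partial fusion C$^*$-category, and the forgetful functor is a unital morphism on it.
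\end{proof}

\subsection{Morita equivalence}

Following \cite{DCT}, call two partial von Neumann bialgebras, possibly over different sets, \emph{Morita equivalent} if their representation categories are unitarily tensor equivalent. Since rigidity does not refer to the fibre functor, Theorem \ref{TheoMain} has the following consequence. For one-point object sets it follows from \cite{DC1,DC2}.

\begin{Cor}
A partial von Neumann bialgebra which is Morita equivalent to a partial locally compact quantum group is itself a partial locally compact quantum group.
\end{Cor}

\begin{Exa}
Let a locally compact quantum group $(M,\Delta)$ act on $N=\prod_{k\in I}B(H_k)$ through an injective unital normal coaction $N\to M\bar\ot N$. For $Y\in\Rep(M)$, the coaction represents $N$ on $Y\ot H_l$. The multiplicity spaces $F_{kl}(Y)=\operatorname{Hom}_N(H_k,Y\ot H_l)$ form a fibre functor over $I$, so they determine an $I$-partial locally compact quantum group. This is a non-compact counterpart of the construction from module categories in \cite[Section 5]{DCT}.
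\end{Exa}

\subsection{Independence of the two conditions}

The bialgebra $\ell^\infty(\N)$ of the additive monoid $\N=\{0,1,\dots\}$ has no invariant weight. Its representation category has a unit, so it is non-degenerate. Hence conjugates cannot be omitted from Definition \ref{DefRigid}. The next example shows that non-degeneracy cannot be omitted either.

\begin{Exa}
Let $M=\C^2$ and $\Delta(x)=x\ot1$, with $|I|=1$. There is no left invariant weight, since $(\id\ot\varphi)\Delta(x)=\varphi(1)x$. Let $\C_0,\C_1$ be the two irreducible representations, and let $X=X_0\oplus X_1$ contain each with countably infinite multiplicity. Vectors $\zeta\in X_i$ and $\bar\zeta\in X_j$ define a left pair $\C_i\to X\ot\C_j$, $\C_j\to X\ot\C_i$. Vectors $\kappa,\bar\kappa\in X$ define a right pair $(1\ot\kappa,1\ot\bar\kappa)$. Compatibility means $\la\kappa,\zeta\ra=\la\bar\zeta,\bar\kappa\ra$.

Choose such pairs one at a time. Keep the $\zeta$ linearly independent, and likewise the $\bar\zeta$, the $X_i$-components of the $\kappa$, and the $X_i$-components of the $\bar\kappa$, for $i=0,1$. At each step, either member of the new pair can be placed as close as we like to a prescribed vector. Indeed, the other member is subject only to finitely many independent linear equations in an infinite-dimensional space, which leaves room to preserve independence. Running through countable dense sets, we obtain compatible total families. So the generator $X$ has a conjugate.
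\end{Exa}

\end{document}
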